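\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\DeclareMathOperator{\QG}{QG}
\DeclareMathOperator{\FG}{FG}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Happy Endings without Delaunay Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that a finite planar point set has no empty convex pentagon
exactly when its quadrilateral graph is a forest, and exactly when its flip
graph embeds isometrically into a hypercube. We give a short, self-contained
proof. It compares points only by height, uses two elementary geometric
lemmas, and reads off the hypercube coordinates of a triangulation as parities.
\end{abstract}

\section{Introduction}

When two triangles in a triangulation of a planar point set together form a
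convex quadrilateral, their common side can be exchanged for the other diagonal
of the quadrilateral. This operation is a \emph{flip}. Lawson~\cite{Law72}
showed that flips connect all triangulations of a given set. The least number
needed to pass between two of them, their \emph{flip distance}, is NP-hard to
compute~\cite{LP15,Pil14}, and Dorfer~\cite{Dor26} has recently shown that it
remains so for points in convex position.

Point sets with no empty convex pentagon behave much better. Large sets of this
kind must contain many collinear points~\cite{Bar15}, but they include natural
examples such as rectangular grids. Eppstein~\cite{Epp10} proved that they are
precisely the sets whose triangulations can be labeled by bitvectors so that
flip distance becomes Hamming distance. His proof perturbs the points, directs
every flip towards the Delaunay triangulation, and invokes the convergence of
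Delaunay flipping. Seven lemmas, involving circles, wedges, sums of angles, and
the number of flips needed to create an edge, then lead to an isometric
embedding in a product of trees. For lattice triangulations, shortest flip
sequences were later analyzed by Caputo, Martinelli, Sinclair, and
Stauffer~\cite{CMSS15}, using midpoints and lengths of edges, and by Sims and
Sitharam~\cite{SS20}, using Farey sequences. Those arguments depend on the
lattice, and we know of no other published proof of the general theorem.

In this paper we direct every flip away from the highest vertex of its
quadrilateral. This choice helps because the angle of a polygon at its highest
vertex is automatically convex. It also tells us where to find the first flip
of a shortest sequence: at the highest point where the two triangulations
disagree.

Several ingredients come from earlier work. From Eppstein we keep the plan of
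giving each diagonal at most one outgoing flip and then flipping an extremal
edge of the symmetric difference, as well as the easy converse implications.
Our Lemma~\ref{lem:parent} builds a pentagon in the manner of his Lemma~1 (see
also~\cite{BL22}), and a closely related fact is implicit in his algorithm for
listing empty quadrilaterals by their lowest vertex~\cite[Theorem~4]{Epp10}.
Organizing flips by a coordinate order goes back to Lawson~\cite{Law72}.
Choosing an extreme vertex to obtain a convex angle, as we do in
Lemma~\ref{lem:flip}, is a familiar device; for elementary arguments about the
existence of flips see~\cite{DGR93,OB08}. Our labels are the usual description
of a parity join~\cite{EJ73} in the special case of a forest. None of these
results is assumed in the proof of the main theorem.

\section{New results}

The main theorem (Theorem~\ref{thm:main}) is Eppstein's. Our contribution is
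its proof, which has three steps.

\begin{itemize}
\item If there is no empty pentagon, each diagonal can be flipped downward in
at most one way. The diagonals therefore form a rooted forest. This is the only
use of the hypothesis.

\item In every point set, if $v$ is the highest point at which two
triangulations disagree, one of them has an edge at $v$ that is absent from the
other and can be flipped downward.

\item Label a triangulation by the parity of its number of edges in each
subtree of the forest. Every flip changes one bit, and the flip just found
changes a bit on which the two triangulations disagree.
\end{itemize}

The argument needs no Delaunay triangulation, no perturbation, and no prior
knowledge that the flip graph is connected. Nor does it need the fact that a
triangulation has one edge in each tree of the forest. We recover that fact
afterwards, together with Eppstein's formula for flip distance.

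\section{Geometric definitions}

Let $P$ be a finite set of points in the plane; collinear points are allowed.
An \emph{empty $k$-gon} is a convex polygon with $k$ vertices, all in $P$ and
all with angles less than $\pi$, that has no other point of $P$ in its interior
or on its boundary. A \emph{diagonal} of $P$ is a segment that meets $P$
exactly in its two endpoints. Two distinct diagonals \emph{cross} if they share
a point interior to both; they cannot then be collinear.

A \emph{triangulation} is a maximal set of pairwise non-crossing diagonals,
called its \emph{edges}. Thus any non-crossing set of diagonals extends to a
triangulation, and a diagonal missing from a triangulation crosses one of its
edges. We use the standard fact that, unless $P$ is collinear, a triangulation
divides the convex hull of $P$ into empty triangles~\cite{DRS10}. An edge that
is crossed by some diagonal passes through the interior of the hull, so it is a
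side of two of these triangles. We write $T\sd U$ for the symmetric difference
of two triangulations.

Following~\cite{Epp10}, we associate two graphs with $P$.
\begin{itemize}
\item The vertices of the \emph{quadrilateral graph} $\QG P$ are the diagonals
of $P$. Each empty quadrilateral gives one edge, joining its two crossing
diagonals. We identify this edge with the quadrilateral.
\item The vertices of the \emph{flip graph} $\FG P$ are the triangulations of
$P$. Two are adjacent if they differ by a flip, that is, by exchanging the two
diagonals of an empty quadrilateral whose sides belong to both.
\end{itemize}

Choose coordinates in which no two points of $P$ have the same height. The
\emph{top} of a segment or polygon is its highest vertex. Of the two diagonals
of an empty quadrilateral, the one containing its top is the \emph{upper}
diagonal and the other is the \emph{lower} diagonal. The top of the upper
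diagonal is strictly higher than the top of the lower one.

\section{Partial cubes}\label{sec:cubes}

A graph is a \emph{partial cube} if it embeds isometrically into a hypercube.
Equivalently, its vertices can be labeled by bitvectors so that the graph
distance $d(s,t)$ always equals the Hamming distance $H(s,t)$ between the
labels. Such a graph is bipartite, because each edge changes the parity of the
number of ones.

To verify that a labeling has $d=H$, it is enough to check two conditions.
\begin{itemize}
\item[(A)] The labels of adjacent vertices differ in exactly one bit.
\item[(B)] Of any two distinct vertices, one has a neighbor that is closer than
itself to the other in Hamming distance.
\end{itemize}
Indeed, (A) gives $H\le d$. The reverse inequality follows by induction on $H$.
If $s\ne t$, then by (B) we may suppose that $s$ has a neighbor $s'$ with
$H(s',t)<H(s,t)$, and so
\[
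d(s,t)\le 1+d(s',t)\le 1+H(s',t)\le H(s,t).
\]

\section{Pentagons, heights, and parities}

The two lemmas of this section are illustrated in Figure~\ref{fig:lemmas}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\coordinate (v) at (0,3);     \coordinate (u) at (0,0);
\coordinate (a) at (1.3,0.4); \coordinate (aa) at (2.4,2);
\coordinate (b) at (-1.3,1.5);\coordinate (c) at (1.65,1.15);
\fill[black!12] (v)--(c)--(a)--(u)--(b)--cycle;
\draw[thick] (v)--(c)--(a)--(u)--(b)--cycle;
\draw (u)--(v)--(a);
\draw[dashed] (v)--(aa)--(a) (u)--(aa);
\foreach \p in {v,u,a,aa,b,c} \fill (\p) circle (1.7pt);
\node[above] at (v) {$v$};        \node[below] at (u) {$u$};
\node[below right] at (a) {$a$};  \node[right] at (aa) {$a'$};
\node[left] at (b) {$b$};         \node at (1.76,1.3) {$c$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\coordinate (v) at (0,3);      \coordinate (u) at (0.2,0);
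\coordinate (a) at (-1.2,0.7); \coordinate (x) at (-2.2,1.9);
\coordinate (y) at (2.3,2.1);
\fill[black!12] (v)--(a)--(u)--(y)--cycle;
\draw[thick] (v)--(a)--(u)--(y)--cycle;
\draw (u)--(v)--(x)--(a);
\draw[dashed] (x)--(y);
\foreach \p in {v,u,a,x,y} \fill (\p) circle (1.7pt);
\node[above] at (v) {$v$};       \node[below] at (u) {$u$};
\node[below left] at (a) {$a$};  \node[left] at (x) {$x$};
\node[right] at (y) {$y=b$};
\end{scope}
\end{tikzpicture}
\caption{Left: the pentagon of Lemma~\ref{lem:parent}. Right: the quadrilateral
of Lemma~\ref{lem:flip}, with edges of $T$ solid and the edge $xy$ of $U$
dashed.}
\label{fig:lemmas}
\end{figure}

\begin{lemma}\label{lem:parent}
If $P$ has no empty pentagon, then no diagonal is the upper diagonal of two
different empty quadrilaterals.
\end{lemma}

\begin{proof}
Suppose that $vaub$ and $va'ub'$ are different empty quadrilaterals with top
$v$, where $a$ and $a'$ lie on the same side of line $vu$. By symmetry we may
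assume that $a\ne a'$. Since $va$ and $va'$ are diagonals they have different
directions, so we may also assume that $\angle uva<\angle uva'$. As $a$ lies
outside the empty triangle $vua'$, segment $va$ crosses $ua'$. Hence $vuaa'$ is
a convex quadrilateral.

Among the points of $P$ in the closed triangle $vaa'$ that are not on line
$va$, choose $c$ nearest to that line; there is such a point, since $a'$
qualifies. Then $vac$ is an empty triangle. Attach it to $vaub$ along $va$,
forming a pentagon $vcaub$ that contains no other point of $P$. Its angles at
$c$, $u$, and $b$ are angles of the two convex pieces. Its angle at $a$ is at
most $\angle uaa'<\pi$. Its angle at $v$ is less than $\pi$ because the rest of
the pentagon lies below $v$. So it is an empty pentagon, a contradiction.
\end{proof}

The second lemma holds whether or not $P$ has an empty pentagon.

\begin{lemma}\label{lem:flip}
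Let $T\ne U$ be triangulations of $P$, and let $v$ be the highest endpoint of
any edge in $T\sd U$. Then one of the two triangulations has a flip in a
quadrilateral with top $v$ that removes an edge $vu\in T\sd U$.
\end{lemma}

\begin{proof}
By symmetry, assume that some edge of $T$ at $v$ is missing from $U$. It
crosses an edge $xy$ of $U$. Let $h$ be signed distance from line $xy$, with
$h(v)<0$. Among the edges of $T$ at $v$ that cross $xy$, choose $vu$ to
maximize $h(u)$, breaking ties by taking $u$ highest. Then $h(u)>0$. Also
$vu\notin U$, so $u$ is lower than $v$.

Let $vua$ and $vub$ be the two triangles of $T$ on $vu$. Segment $xy$ enters
the empty triangle $vua$ through $vu$, so one of three things happens:
\begin{itemize}
\item $xy$ ends at $a$. Then $xy\in U\setminus T$ and $h(a)=0$.
\item $xy$ crosses $ua$. Then $ua\in T\setminus U$ and $h(a)<0$.
\item $xy$ crosses $va$. Then $va\in T\setminus U$, and $a$ was a candidate in
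the choice of $u$.
\end{itemize}
In each case $a$ is an endpoint of an edge in $T\sd U$, so it is lower than
$v$. In each case, too, $h(a)\le h(u)$, with equality only if $a$ is lower than
$u$. The same statements hold for $b$.

It follows that all four of $v,a,u,b$ are vertices of their convex hull: $v$ is
the highest, $u$ is the highest of those maximizing $h$, and each of $a$ and
$b$ is alone on its side of line $vu$. So the two triangles form an empty
quadrilateral with top $v$, in which $vu$ can be flipped.
\end{proof}

\begin{theorem}[Eppstein~{\cite[Theorem~2]{Epp10}}]\label{thm:main}
For every finite planar point set $P$, these statements are equivalent:
\begin{enumerate}
\item There is no empty pentagon in $P$.
\item The quadrilateral graph $\QG P$ is a forest.
\item The flip graph $\FG P$ is a partial cube.
\end{enumerate}
\end{theorem}

\begin{proof}
($2\Rightarrow 1$ and $3\Rightarrow 1$): Any four vertices of an empty pentagon
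form an empty quadrilateral, so its five inner diagonals form a cycle in
$\QG P$. Extend the sides of the pentagon to a triangulation of $P$, and keep
the part outside the pentagon fixed. The five ways of triangulating the inside
form a $5$-cycle in $\FG P$, which therefore is not bipartite.

($1\Rightarrow 2$): On a cycle of $\QG P$, a diagonal with highest top would be
the upper diagonal of both of its incident quadrilaterals on the cycle. This
contradicts Lemma~\ref{lem:parent}.

($1\Rightarrow 3$): Call the lower diagonal of each empty quadrilateral the
\emph{parent} of its upper diagonal. By Lemma~\ref{lem:parent} each diagonal
has at most one parent, so this makes $\QG P$ a rooted forest, in which
children have strictly higher tops than their parents. For an empty
quadrilateral $Q$, let $S_Q$ consist of its upper diagonal and all descendants
of that diagonal. Label each triangulation $T$ with the bits
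\[
\beta_Q(T)=|T\cap S_Q| \bmod 2,
\]
one for each $Q$. We check the two conditions of Section~\ref{sec:cubes}.

The only edge of the forest with exactly one end in $S_Q$ is $Q$ itself.
Therefore a flip in $Q$ changes $\beta_Q$, and a flip in any other
quadrilateral does not. This proves~(A).

Given $T\ne U$, take the point $v$ and the flip supplied by
Lemma~\ref{lem:flip}, and let $Q$ be the quadrilateral of this flip. Its upper
diagonal $vu$ lies in $T\sd U$. Every other member of $S_Q$ has an endpoint
higher than $v$, and so does not lie in $T\sd U$. Thus
$\beta_Q(T)\ne\beta_Q(U)$. The flip changes this bit and no other, so it
reduces the Hamming distance between the two labels. This proves~(B).
\end{proof}

\section{Computing flip distance}

The labels also give the more detailed description of flip distance found
in~\cite{Epp10}.

\begin{theorem}[Eppstein~\cite{Epp10}]\label{thm:distance}
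If $P$ has no empty pentagon, every triangulation has exactly one edge in each
tree of $\QG P$. The flip distance between two triangulations is the sum, over
these trees, of the distance in the tree between their two edges.
\end{theorem}

\begin{proof}
The flip graph is connected by Theorem~\ref{thm:main}, and each flip exchanges
two diagonals in the same tree. So all triangulations have the same number of
edges in any given tree. This number is positive, because every diagonal
belongs to some triangulation.

To see that it is at most one, consider the standard placing
triangulation~\cite{DRS10}: insert the points from bottom to top, joining each
new point $v$ to every lower point $u$ for which $vu$ meets the convex hull of
the lower points only at $u$. No segment with both ends lower than $v$ can
cross such an edge $vu$. Hence every edge of this triangulation is a root, and
no two lie in the same tree.

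Consequently $\beta_Q(T)\ne\beta_Q(U)$ exactly when $Q$ lies on the path
between the edges of $T$ and $U$ in the tree containing $Q$. Counting these
quadrilaterals gives the formula.
\end{proof}

For a set of $n$ points with no empty pentagon, the forest $\QG P$ has $O(n^2)$
vertices and can be constructed in $O(n^2)$ time~\cite[Theorem~4]{Epp10}. One
pass from the leaves to the roots then evaluates all the parities
$|(T\sd U)\cap S_Q|\bmod 2$. The number of odd ones is the flip distance, which
is thus obtained within Eppstein's $O(n^2)$ time bound.

\end{document}
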